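\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{\mathbb A}\def\C{\mathbb C}\def\E{\mathbb E}\def\F{\mathbb F}
\def\K{\mathbb K}\def\M{\mathbb M}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\SO{\mathrm{SO}}\def\OO{\mathrm O}
\def\GSO{\mathrm{GSO}}\def\As{\mathrm{As}}\def\Ad{\mathrm{Ad}}\def\Aut{\mathrm{Aut}}
\def\Lf{L^{(\infty)}}\def\hf{\tfrac12}\def\tpi{(2\pi\sqrt{-1})}

\title{Algebraicity of all critical values of self-dual twisted triple product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

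\begin{abstract}
Let $\Pi$ be a motivic Hilbert cusp form over a totally real \'etale cubic algebra $\E/\F$, with central character trivial on the ideles of $\F$. We express every critical value of its twisted triple product $L$-function in terms of Harris' periods of $\Pi$. In the totally unbalanced case the result is $\Aut(\C)$-equivariant and needs no regularity of the weights. It extends a theorem of S.-Y.~Chen from the centre to the whole critical range, and it removes the quaternion algebra from his formula. We also prove algebraicity when some real places are balanced and others are not.
\end{abstract}

\maketitle

\section{Introduction}

Consider a totally real cubic field $\E$, with set of real places $\Sigma_\E=\{\infty_1,\infty_2,\infty_3\}$, and a unitary cuspidal representation $\Pi$ of $\GL_2(\A_\E)$ generated by a holomorphic form of even weights $\kappa_1\ge\kappa_2\ge\kappa_3\ge2$, with central character $\omega_\Pi$ of finite order. Write $\Lf(s,\Pi,\As)$ for the finite part of its Asai cube $L$-function, which has degree eight and centre $\hf$. For $T\subseteq\Sigma_\E$, Shimura's invariant $Q(\Pi,T)$ is the Petersson norm of a $\Qb$-rational form in the transfer of $\Pi$ to a quaternion algebra whose set of split real places is $T$. Deligne's conjecture \cite{De} then takes the following form \cite[Conjecture 1.1]{Ch}.

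\begin{conj}\label{conj}
If $m+\hf$ is critical, then
\[
\Lf(m+\hf,\Pi,\As)\in\pi^{4m+2}\,\Qb\cdot
\begin{cases}
\pi^{\kappa_1+\kappa_2+\kappa_3}Q(\Pi,\Sigma_\E)&\text{if }\kappa_1<\kappa_2+\kappa_3,\\
\pi^{2\kappa_1}Q(\Pi,\{\infty_1\})^2&\text{if }\kappa_1\ge\kappa_2+\kappa_3.
\end{cases}
\]
\end{conj}

The first (balanced) case is known by the work of Garrett--Harris \cite{GH}, Chen--Cheng \cite{CC} and Chen \cite{Ch2}. In the second (unbalanced) case, Chen \cite[Theorem 1.2]{Ch} proved the conjecture under three assumptions: $\omega_\Pi|_{\A_\Q^\times}=1$, $m=0$, and $\mathrm{Hom}_{\GL_2(\Q_p)}(\Pi_p,\C)\ne0$ for every $p$. We remove the last two.

\begin{thm}\label{thmQ}
If $\omega_\Pi|_{\A_\Q^\times}=1$, then Conjecture \ref{conj} holds at every critical point.
\end{thm}

\subsection{Main results}
Let $\F$ be a totally real field of degree $d$ and $\E=\prod_i\F_i$ a totally real \'etale cubic $\F$-algebra, with absolute discriminant $D_\E$. Let $\Pi=\boxtimes_i\Pi_i$ be a cuspidal representation of $\GL_2(\A_\E)$ which is \emph{motivic} of weight $(\kappa,r)$. This means that $\Pi_w=D(\kappa_w)\otimes|\ |^{r_w/2}$ for $w\in\Sigma_\E$, where $D(\kappa_w)$ is the (limit of) discrete series of weight $\kappa_w\ge1$, and the integers $r_w\equiv\kappa_w\pmod2$ are constant on each $\Sigma_{\F_i}$. As in \cite{Ch}, we assume
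\begin{equation}\label{SD}
\omega_\Pi|_{\A_\F^\times}=1.
\end{equation}

Put $t_w=\kappa_w-1$. The three numbers $t_1,t_2,t_3$ above a place $v\in\Sigma_\F$ have odd sum. The place $v$ is \emph{unbalanced} if one of them, the dominant one, exceeds the sum of the other two, and \emph{balanced} otherwise. This gives a partition
\[
\Sigma_\E=I\sqcup J\sqcup B
\]
into the dominant places, the other places above unbalanced places, and the places above balanced places. For $m\in\Z$, the point $m+\hf$ is critical if and only if $|t_1\pm t_2\pm t_3|\ge2|m|+1$ at every $v$.

Let $\Omega^T(\Pi)=\prod_i\Omega^{T\cap\Sigma_{\F_i}}(\Pi_i)$ be Harris' period \cite{H3}, normalized as in \cite[Proposition 2.6, Lemma 2.8]{Ch}. It compares the rational structures on the coherent cohomology of the Hilbert modular variety in degrees $0$ and $|T|$.

\begin{thm}\label{main}
Assume \eqref{SD} and $B=\emptyset$. For every critical point $m+\hf$ and every $\sigma\in\Aut(\C)$,
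\[
\sigma\left(\frac{\Lf(m+\hf,\Pi,\As)}{D_\E^{1/2}\tpi^{d(4m+2)}\,\Omega^I(\Pi)^2}\right)
=\frac{\Lf(m+\hf,{}^\sigma\Pi,\As)}{D_\E^{1/2}\tpi^{d(4m+2)}\,\Omega^{{}^\sigma\! I}({}^\sigma\Pi)^2}.
\]
In particular, the quotient lies in the rationality field $\Q(\Pi)$.
\end{thm}

\begin{thm}\label{mixed}
Assume \eqref{SD}, that $I$ and $B$ are non-empty, and that all $\kappa_w\ge2$. Let $m+\hf$ be critical and let $B=B_1\sqcup B_2$ be a partition. If $m=0$, choose it so that $I\cup B_1$ meets each $\Sigma_{\F_i}$ in an even number of places; this is always possible. Then
\[
\Lf(m+\hf,\Pi,\As)\in\pi^{d(4m+2)}\,\Omega^{I\cup B_1}(\Pi)\,\Omega^{I\cup B_2}(\Pi)\cdot\Qb.
\]
\end{thm}

The remaining case $I=\emptyset$ is that of \cite{GH,Ch2}.

\begin{rmk}
The main theorem of \cite{Ch}, which generalizes \cite{H3}, treats $B=\emptyset$ and $m=0$. Its period is $\Omega^I(\Pi^D)\Omega^I((\Pi^D)^\vee)$, where $D$ is a quaternion algebra determined by local root numbers. It is replaced there by $\Omega^I(\Pi)^2$ only when $D$ is split. Theorem \ref{main} shows that the two periods agree whenever the central value is non-zero, as predicted by a conjecture of Harris (see \cite[Remark 1.6]{Ch}).

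The earlier results on non-central unbalanced values that we know of concern algebras $\E$ which are not fields. Furusawa and Morimoto \cite{FM} treat $\SO(V)\times\GL_2$ with the form on $\GL_2$ dominant. Chen \cite[Theorem B]{Ch3} treats $\E=\Q^3$ under conditions which imply $\kappa_i\ge4$ and $|\kappa_i-\kappa_j|\ge3$ for $i\neq j$. Ratios of consecutive critical values are studied in \cite{CCDR}.
\end{rmk}

\begin{rmk}
We do not prove Conjecture \ref{conj} without \eqref{SD}. Our proof relies on the Siegel--Weil formula, which produces only Eisenstein series with trivial or quadratic character. In Theorem \ref{mixed} we prove algebraicity, but not Galois equivariance.
\end{rmk}

\subsection{An outline of the proof}
In the unbalanced case Garrett's integral has no evident interpretation on the Hilbert modular variety. At the centre, Harris and Kudla \cite{HK} used the Siegel--Weil formula to move it to a quaternion algebra. At $m+\hf$ with $m\ge1$, we apply their seesaw to a quadratic space of signature $(4m+2,2)$. The integral becomes a trilinear period of the theta lifts studied by Oda \cite{Od} and Rallis--Schiffmann. The condition for $m+\hf$ to be critical turns out to be exactly the condition for this period to be a pairing in the coherent cohomology of the orthogonal Shimura variety. Consequently the $L$-value factors into periods of the theta lifts of the $\Pi_i$ (\S\,\ref{S2}, \S\,\ref{S3}).

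We determine these periods by applying the same factorization over the base field $\F_i$, to a split triple formed by $\Pi_i$ and two dihedral forms. Its $L$-function is a product of two Rankin--Selberg $L$-functions. The unknown constants cancel when $\Pi$ is compared with a dihedral form $\Pi_0$ of the same weight, a device used in \cite{Sh2,H4,Ch3}. The required facts on dihedral forms, including a non-vanishing result, are in \S\,\ref{S4}. In \S\,\ref{S5} we carry out the comparison. At the centre we do so on the quaternion algebra, using Ichino's formula.

\subsection{Notation}\label{notation}
We write $\psi$ for the standard additive character, $\mathbf a(y)=\mathrm{diag}(y,1)$, $N$ for the upper unipotent subgroup of $\GL_2$, and $D(\kappa)^\pm$ for the holomorphic and antiholomorphic parts of $D(\kappa)$. For $\sigma\in\Aut(\C)$, define $u\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(ux)$ on finite adeles.

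Put $\Gamma=\Aut(\C)$ if $B=\emptyset$ and $\Gamma=\Aut(\C/\Qb)$ otherwise. If a number $x$ is attached to some representations and sets of places, let $x^\sigma$ be the number attached to their $\sigma$-conjugates. We write $x\sim y$ if $y\ne0$ and $\sigma(x/y)=x^\sigma/y^\sigma$ for all $\sigma\in\Gamma$. For $B\ne\emptyset$ this just means $x/y\in\Qb$. For $x\neq0$ and a fixed $\sigma\in\Gamma$, put $[x]=\sigma(x)/x^\sigma$.

Let $\tau$ be a motivic cuspidal representation of $\GL_2$ over a totally real field $\M$, and let $\tau_{\rm hol}$ be its space of holomorphic forms. By \cite[Lemma 4.2]{Ch}, the finite Whittaker functions of $\varphi\in\tau_{\rm hol}$ and of its conjugate satisfy
\begin{equation}\label{Wh}
W_{{}^\sigma\varphi}(g)=c\cdot\sigma\big(W_\varphi(\mathbf a(u)^{-1}g)\big),
\end{equation}
where $c$ depends only on $\sigma$ and the weight. We also have
\begin{equation}\label{dual}
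\Omega^T(\tau^\vee)\sim\Omega^T(\tau).
\end{equation}
Indeed, in degrees $0$ and $|T|$ alike one passes from $\tau$ to $\tau^\vee$ by cup product with the section $\omega_\tau^{-1}\circ\det$, up to the sign $(-1)^{r|T|}$. Finally, if all $\kappa_w\ge2$, then modulo $\Qb^\times$
\begin{equation}\label{HQ}
\Omega^{\Sigma_\M}(\tau)\equiv\Omega^T(\tau)\,\Omega^{\Sigma_\M\smallsetminus T}(\tau),\qquad
\Omega^T(\tau)\equiv\pi^{\sum_{w\in T}\kappa_w}Q(\tau,T).
\end{equation}
The first relation follows from Serre duality, \eqref{dual} and \cite[Lemma 2.9]{Ch}. The second is \cite[Theorem 1]{H4}, valid whenever $Q(\tau,T)$ is defined; see \cite[Remark 1.5]{Ch}.

\section{Periods of theta lifts to orthogonal groups}\label{S2}

Fix $m\ge1$ and put $n=4m+2$. Let $(V,Q)$ be a quadratic space of dimension $n+2$ and square determinant over a totally real field $\M$. We assume that $V$ has signature $(n,2)$ at the places of a non-empty set $U\subseteq\Sigma_\M$ and is negative definite on $B=\Sigma_\M\smallsetminus U$. Let $I\subseteq U$, and let $\tau$ be motivic cuspidal of weight $(\kappa,r)$ with
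\[
\kappa_w\ge2m+2\qquad(w\in I\cup B).
\]
Put $k_w=\kappa_w+2m$ for $w\in U$, $b_w=\kappa_w-2m-2$ for $w\in B$, and $q=n|I|$. We write $\mathcal H^b$ for harmonic polynomials of degree $b$.

\subsection{Coherent cohomology}
Let $z\in\C^\times$ act by $z/\bar z$ on a negative plane of $V_w$ for $w\in U$, and trivially at $B$. This defines a Shimura datum for ${\rm R}_{\M/\Q}\GSO(V)$, whose reflex field is fixed by $\Gamma$. Let $K_\infty$ be the stabilizer of the base point.

Let $\mathcal V^I$ be the automorphic vector bundle whose sections are functions of the following kind. The centre acts by $z\mapsto z^r$ at each real place. At $w\in U$ they are $\SO(n)$-invariant, of $\SO(2)$-weight $n-k_w$ if $w\in I$ and $k_w$ if $w\notin I$. At $w\in B$ they take values in $\mathcal H^{b_w}(V_w)$.

We use the theory of \cite{H1,H2}, as in \cite[\S\,2.1]{Ch}. Cuspidal cohomology injects into the cohomology $H^q(\mathcal V^{I,\rm sub})$ of the subcanonical extension. Each $\sigma\in\Gamma$ induces a $\sigma$-linear $\GSO(V)(\A_{\M,f})$-isomorphism $T_\sigma$ from this space to the corresponding space for $({}^\sigma\kappa,{}^\sigma\! I)$. We fix $T_\sigma$ once for each weight.

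\subsection{Theta lifts}
Let $\omega$ be the Weil representation of $\{(g,h)\in\GL_2\times{\rm GO}(V):\det g=\nu(h)\}$ on $\mathcal S(V)$ attached to $\psi$, as in \cite{HK,Rb}; here $\nu$ is the similitude factor. For $\varphi\in\tau_{\rm hol}$ and $\Phi\in\mathcal S(V(\A_\M))$, put
\[
\theta(\varphi,\Phi)(h)=\int_{\SL_2(\M)\backslash\SL_2(\A_\M)}\varphi(g_1g)\sum_{x\in V}\omega(g_1g,h)\Phi(x)\,dg_1,\qquad\det g=\nu(h).
\]

At a real place, let $\Theta^\pm(\kappa)$ be the $\mathfrak{sl}_2$-coinvariants of $\omega\otimes D(\kappa)^\pm$, taken in the Fock model. In signature $(n,2)$ we have
\[
\omega=\bigoplus_{a,b\ge0}\mathcal H^b(\R^n)\otimes\mathcal H^a(\R^2)\otimes D(b+\tfrac n2)^+\otimes D(a+1)^-.
\]
Since $D(l)^+\otimes D(l')^+=\bigoplus_{j\ge0}D(l+l'+2j)^+$, the type $\mathcal H^b\otimes\mathcal H^a$ occurs at most once in $\Theta^\pm(\kappa)$. With $k=\kappa+2m$, it occurs
\begin{equation}\label{types}
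\text{in }\Theta^+(\kappa)\text{ iff }a\in k+b+2\Z_{\ge0},\qquad
\text{in }\Theta^-(\kappa)\text{ only if }b\ge a+\kappa-2m.
\end{equation}
Write $Q(x)=|x^+|^2-|z|^2$ with $x^+\in\R^n$, $z\in\C$, and put
\[
\phi_k^+=\bar z^{\,k}e^{-2\pi(|x^+|^2+|z|^2)},\qquad\phi_k^-=\overline{\phi_k^+}.
\]
By \eqref{types}, $\Theta^+(\kappa)=N_k^+\oplus N_k^-$, where $N_k^\pm$ are the holomorphic and antiholomorphic generalized Verma modules of scalar weight $\pm k$, generated by the images of $\phi^\pm_k$. They are irreducible and unitary because $k>\frac n2-1$. Their infinitesimal character is $(\kappa-1,2m,\dots,1,0)$.

The same computation gives $\Theta^+(\kappa)=\mathcal H^{\kappa-2m-2}$ and $\Theta^-(\kappa)=0$ in the negative definite case. It gives $\Theta^+(\kappa)=0$ in signatures $(n-1,1)$ and $(n-2,0)$. Hence $\theta(\varphi,\Phi)$ is cuspidal, by the tower property. Its central character is $\omega_\tau$, and its Satake parameters on $\SO(V)$ are
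\begin{equation}\label{Sat}
\Ad(\tau_w)\oplus\mathrm{diag}(q_w^{2m},q_w^{2m-1},\dots,q_w^{-2m}).
\end{equation}
For the tower property and \eqref{Sat}, see \cite{Ra}.

Let $\phi^I_\infty$ be the product of $\phi^-_{k_w}$ for $w\in I$, of $\phi^+_{k_w}$ for $w\in U\smallsetminus I$, and, for $w\in B$, of the vector-valued function whose components are the Gaussian times the elements of $\mathcal H^{b_w}$. For $\phi\in\mathcal S(V(\A_{\M,f}))$, the cusp form $\theta(\varphi,\phi_\infty^I\otimes\phi)$ is antiholomorphic at $I$ and holomorphic at $U\smallsetminus I$. It defines a class
\[
\Theta^I(\varphi,\phi)\in H^q(\mathcal V^{I,\rm sub}).
\]
Let $\Theta^I(\tau)$ be the span of these classes. For $\sigma\in\Gamma$, let $\varphi^\sharp$ be the right translate of ${}^\sigma\varphi$ by $\mathbf a(u)$.

\subsection{Rational structures}

\begin{prop}\label{rational}
Suppose $\Theta^I(\tau)\ne0$, and fix $\sigma\in\Gamma$. There is $c^I(\tau)\in\C^\times$ such that, for all $\varphi$ and $\phi$,
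\[
T_\sigma\Theta^I(\varphi,\phi)=c^I(\tau)\,\Theta^{{}^\sigma\! I}(\varphi^\sharp,\sigma\circ\phi).
\]
\end{prop}

\begin{proof}
Let $H(\tau)\subseteq H^q(\mathcal V^{I,\rm sub})$ be the subspace on which the centre acts by $\omega_\tau$ and almost all spherical Hecke algebras of $\SO(V)$ act with the generalized eigenvalues \eqref{Sat}. Then $T_\sigma H(\tau)=H({}^\sigma\tau)$.

\emph{Step 1: $H(\tau)$ is cuspidal.} This is clear if $V$ is anisotropic or $q=0$. Otherwise fix $w\in I$. By \cite{Su}, the cohomology of a canonical extension is computed by the relative Lie algebra cohomology of the space of all automorphic forms. (The hypothesis made there on the centre holds for $\SO(V)$, and the components of our variety are finite quotients of those for $\SO(V)$.) We apply this to the Serre dual of $\mathcal V^I$, and claim that only cusp forms contribute to the part with parameters \eqref{Sat}. Granting this, Serre duality shows that at each level $H(\tau)$ has the dimension of its cuspidal subspace.

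By the Casselman--Osborne lemma, we need only consider forms with generalized infinitesimal character $(\kappa_w-1,2m,\dots,0)$ at $w$. The $\SO(n)$-types at $w$ that enter the complex occur in $\bigwedge^*\C^n$. Suppose that such a form is not cuspidal. Its constant terms then give a cuspidal representation of a proper Levi subgroup of $\SO(V)$ whose induction has these Satake parameters, this infinitesimal character, and such an $\SO(n)$-type. The entry $\kappa_w-1\ge2m+1$ belongs, up to sign, to one factor of the Levi subgroup. The real exponents in \eqref{Sat} are the integers in $[-2m,2m]$ together with $0,\pm\vartheta$, where $|\vartheta|\le\frac29$ by \cite{KS}. We exclude each possible factor.
\begin{itemize}
\item On $\GL_1$, the Hecke character would have real exponent $\pm(\kappa_w-1)$, which is not in this list.
\item On $\GL_2$, the two real exponents differ by at most $\frac29$, again by \cite{KS}. So both lie in $[-\frac29,\frac29]$. But their sum is the sum of the two entries of the infinitesimal character, which has absolute value at least $1$.
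\item On the compact group $\SO(n-2)$, all constituents of $\bigwedge^*\C^n$ have entries at most $2m$.
\item On $\SO(n-1,1)$, we would have a unitary representation with an $\SO(n-1)$-type in $\bigwedge^*\C^{n-1}$. By Kuga's lemma and positivity of the Laplacian, its real infinitesimal character is no longer than $(2m,\dots,0)$. But it is obtained from this vector by replacing one entry with the larger number $\kappa_w-1$.
\end{itemize}

\emph{Step 2: $H(\tau)=\sum_\eta\Theta^I(\tau\otimes\eta)$, the sum being over Hecke characters with $\eta^2=1$.} We use poles of $L$-functions, as in \cite{BMM}. Let $f$ be a cusp form representing a class in $H(\tau)$. Its restriction to $\SO(V)(\A_\M)$ extends to a cusp form on $\OO(V)(\A_\M)$ with the same parameters and $K_\infty$-types.

Let $\rho$ be any irreducible cuspidal representation of $\OO(V)(\A_\M)$ with parameters \eqref{Sat}. Its partial standard $L$-function is $L^S(s,\tau,\Ad)\prod_{|j|\le2m}\zeta_\M^S(s+j)$, which has a pole at $s=2m+1=\frac12\dim V-1$. By \cite{Mo} and \cite[Theorem 1.1]{GJS}, a pole at this point implies that a twist of $\rho$ by a sign character has a non-zero theta lift to $\SL_2$. The lift is cuspidal, since $\rho$ is not a character. By Ramakrishnan's multiplicity one theorems \cite{Rm}, it consists of restrictions of forms in $\tau$. Thus, up to a sign character, $\rho$ is not orthogonal to the lifts of these forms, and each real component $\rho_w$ is a quotient of $\Theta^+(\kappa_w)$ or $\Theta^-(\kappa_w)$.

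Suppose $\rho$ supports a cochain of degree $q$. At $w\in I$, a cochain of degree $i\le n$ requires an $\SO(n)$-type in $\bigwedge^i\C^n$ with $\SO(2)$-weight $n-k_w-i$. As $\kappa_w-2m\ge2$ and $k_w\ge n$, \eqref{types} forces the sign $+$ and $i=n$. The degree is therefore $0$ at the other places, where again only the sign $+$ is possible.

This applies in particular to any $\rho$ orthogonal to all sign twists of the representation generated by the $\theta(\varphi,\Phi)$. Hence no such $\rho$ contributes, and $f$ agrees on $\SO(V)(\A_\M)$ with an element of $\Theta^I(\tau)$. The same holds for all translates of $f$ by $\GSO(V)(\A_{\M,f})$. We glue these identities by locally constant functions of $\nu(h)$ on the compact group $\A_\M^\times/\M^\times\A_\M^{\times2}$. Such functions are linear combinations of the $\eta\circ\nu$, and $\Theta^I(\tau)\otimes(\eta\circ\nu)=\Theta^I(\tau\otimes\eta)$.

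\emph{Step 3.} At a finite place $w$, $\nu$ is surjective. By Howe duality with multiplicity one \cite{GT,Rb}, at most one irreducible representation of ${\rm GO}(V_w)$ receives a non-zero equivariant map from $\tau_w\otimes\mathcal S(V_w)$. The map is unique up to scalars, and the target determines $\tau_w$. The same is true for $\GSO(V_w)$, because a representation and its sign twist cannot both occur in $\omega$: otherwise $\det$ would occur in $\mathcal S(V_w^2)$, which requires $\dim V\le2$ \cite{Ra}. So $H({}^\sigma\tau)$ is multiplicity free, and every equivariant map ${}^\sigma\tau_{\rm hol}\otimes\mathcal S(V(\A_{\M,f}))\to H({}^\sigma\tau)$ is a multiple of $\Theta^{{}^\sigma\! I}$.

Finally, $\sigma$ replaces $\psi(x)$ by $\psi(ux)$, and the normalizing factor $|\nu|^{-m-1}$ in $\omega$ is rational. Therefore
\begin{equation}\label{Weil}
\sigma\circ(\omega(g,h)\phi)=\omega(\mathbf a(u)g\mathbf a(u)^{-1},h)(\sigma\circ\phi).
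\end{equation}
It follows that $(\varphi^\sharp,\sigma\circ\phi)\mapsto T_\sigma\Theta^I(\varphi,\phi)$ is such an equivariant map.
\end{proof}

\begin{lemma}\label{hol}
If $B=\emptyset$, then $c^\emptyset(\tau)$ depends only on $\sigma$, $V$ and $(\kappa,r)$.
\end{lemma}

\begin{proof}
Now $V=\M e\oplus V_0\oplus\M e^*$ with $e,e^*$ a hyperbolic pair. Let $\mathbf t(u)\in\SO(V)$ multiply $e$ by $u$ and $e^*$ by $u^{-1}$. For $x\in V_0$, let $a_x(f)$ be the value at $1$ of the $x$-th Fourier coefficient of $f$ at the cusp $\M e$. The $q$-expansion principle \cite[II, \S\,6]{H1} states that
\[
a_x(T_\sigma f)=c_1\,\sigma\big(a_x(\mathbf t(u)^{-1}f)\big)
\]
for holomorphic $f$, where $c_1\neq 0$ depends only on $\sigma$, $x$ and the weight. Poisson summation in the coordinate of $e$ and unfolding give
\[
a_x(\Theta^\emptyset(\varphi,\phi))=c_2\int_{N(\A_{\M,f})\backslash\SL_2(\A_{\M,f})}W_\varphi(g)\int_{\A_{\M,f}}\omega(g)\phi(ye+x)\psi(y)\,dy\,dg.
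\]
Here $W_\varphi$ is taken with respect to $\psi(-Q(x)\,\cdot)$, the measures are rational, and the archimedean factor $c_2$ depends only on $x$ and the weight.

Choose $x$ with $a_x\ne0$ on $\Theta^\emptyset(\tau)$, so that $Q(x)\ne0$ and $c_2\ne0$. As a function of $g$, the inner integral is compactly supported modulo $N$. At any given place it can be concentrated near the identity coset by the choice of $\phi$. So the double integral is a finite sum, and it does not vanish identically for any $\tau$ of the given weight.

Replace $\phi$ by $\omega(\mathbf t(u)^{-1})\phi$, apply $\sigma$, and substitute $y\mapsto u^{-1}y$ and $g\mapsto\mathbf a(u)^{-1}g\mathbf a(u)$. By \eqref{Wh} and \eqref{Weil}, the result is $c^{-1}$ times the double integral for $(\varphi^\sharp,\sigma\circ\phi)$. Thus $c^\emptyset(\tau)$ is determined by $c$, $c_1$ and the factors $c_2$ for $\kappa$ and ${}^\sigma\kappa$.
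\end{proof}

\section{Trilinear differential operators and Garrett's integral}\label{S3}

Let $\Pi$ satisfy \eqref{SD}, with $I\ne\emptyset$, and let $m+\hf$ be critical with $m\ge1$. Let $V$ be a space over $\F$ as in \S\,\ref{S2}, indefinite exactly at the unbalanced places. For example, take $V=\langle-1,-1\rangle\oplus\langle a\rangle^n$ with $a\in\F^\times$ of suitable signs. Criticality gives $\kappa_w\ge2m+2$ on $I\cup B$. So \S\,\ref{S2} applies to $V\otimes\F_i$, $\Pi_i$ and $I_i=I\cap\Sigma_{\F_i}$. We keep the notation $\mathcal V^I,\phi_\infty^I,\Theta^I$ for the external products over $i$. The degree $q=n|I|$ is the dimension of the Shimura variety of $\GSO(V)$, which maps to that of $\GSO(V\otimes\E)$.

\subsection{The differential operator}
At an unbalanced place $v$, number the places above $v$ so that the first is dominant. Criticality says that
\[
k_1-k_2-k_3=\kappa_1-\kappa_2-\kappa_3-2m=2j\quad\text{with } j\in\Z_{\ge0}.
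\]
By unitarity, the vectors of $N^+_{k_2}\otimes N^+_{k_3}$ killed by the diagonal $\mathfrak p^-$ form a complement to the image of the diagonal $\mathfrak p^+$. They therefore form a copy of $\mathrm{Sym}(\mathfrak p^+)$ with weights shifted by $k_2+k_3$. So up to scalars there is exactly one such vector that is $\SO(n)$-invariant of weight $k_1$. Write it as $\mathcal D_v(\phi^+_{k_2}\otimes\phi^+_{k_3})$ with $\mathcal D_v\in\mathrm{Sym}(\mathfrak p^+\oplus\mathfrak p^+)$.

At a balanced place, let $\mathcal D_v$ be the contraction of $\mathcal H^{b_1}\otimes\mathcal H^{b_2}\otimes\mathcal H^{b_3}$ given by averaging the product over the unit sphere. Criticality says that $b_1,b_2,b_3$ satisfy the triangle inequalities, and their sum is even. Hence $\mathcal D_v\neq0$, by Dougall's linearization formula for Gegenbauer polynomials. Put $\mathcal D=\bigotimes_v\mathcal D_v$.

\begin{lemma}\label{Lambda}
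There is a linear form $\Lambda$ on $H^q(\mathcal V^{I,\rm sub})$ such that
\[
\Lambda(\Theta^I(\varphi,\phi))=\int_{\A_\F^\times\GSO(V)(\F)\backslash\GSO(V)(\A_\F)}\theta(\varphi,\mathcal D\phi_\infty^I\otimes\phi)(h)\,dh
\]
and $\sigma\circ\Lambda=c\cdot\Lambda\circ T_\sigma$ for $\sigma\in\Gamma$. The constant $c\ne0$ depends only on $\sigma$, $\E/\F$, $V$ and the weight.
\end{lemma}

\begin{proof}
As in \cite[Proposition 3.2]{Ch}, the vector $\mathcal D$ defines a homogeneous differential operator from $\mathcal V^I$ to a line bundle on the Shimura variety of $\GSO(V)$; see \cite[I, \S\,4; II, \S\,7]{H1}. The target has weight $(n-k_1)+k_2+k_3+2j=n$, so it is the canonical bundle. The operator extends to the subcanonical extensions, and on cuspidal representatives it is $\mathcal D$ followed by restriction. Let $\Lambda$ be its composite with the trace map in degree $q$, normalized independently of the level as in \cite[Lemma 2.2]{Ch}.

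If $B=\emptyset$, then by the uniqueness of $\mathcal D_v$ our operator is, up to scalars, the only homogeneous one between these bundles which does not differentiate in the directions indexed by $I$. Conjugation by $\sigma$ preserves this property, with $I$ replaced by ${}^\sigma\! I$. If $B\ne\emptyset$, a multiple of the operator is defined over $\Qb$. As the trace map is rational up to a fixed scalar, the lemma follows.
\end{proof}

\subsection{Local zeta integrals}
Let $H=\{g\in{\rm R}_{\E/\F}\GL_2:\det g\in\mathbb G_m\}\subset{\rm GSp}_6$. Let $\mathcal I(s)$ be the space of smooth functions on ${\rm GSp}_6(\A_\F)$ which transform under the element $\left(\begin{smallmatrix}A&*\\0&\nu\,{}^t\!A^{-1}\end{smallmatrix}\right)$ of the Siegel parabolic by $|\nu^{-3}\det A^2|^{s+1}$. Let $E(f)$ be the Eisenstein series of $f\in\mathcal I(s)$. By \cite{Ga,PSR}, for factorizable data and suitable measures,
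\[
Z(\varphi,f):=\int_{\A_\F^\times H(\F)\backslash H(\A_\F)}\varphi\, E(f)=\prod_vZ_v(W_v,f_v),\qquad
Z_v=\int_{\F_v^\times N_0(\F_v)\backslash H(\F_v)}W_v(g)f_v(\gamma g)\,dg.
\]
Here $N_0$ is the trace zero subgroup of $N$, and $\gamma$ represents the open $H$-orbit on the Lagrangian Grassmannian. For unramified data,
\[
Z_v=L(s+\hf,\Pi_v,\As)\,\zeta_{\F_v}(2s+2)^{-1}\zeta_{\F_v}(4s+2)^{-1}.
\]
We take $s=m$. By \cite{KS} and \cite[\S\,2]{Ik}, the local integrals and the Euler product converge absolutely there. In particular $\Lf(m+\hf,\Pi,\As)\ne0$.

For $\Phi\in\mathcal S(V^3)=\mathcal S(V\otimes\E)$, the function $f_\Phi(g)=\omega(g,h)\Phi(0)$ lies in $\mathcal I(m)$. At real places we extend it by zero to negative similitudes.

\begin{lemma}\label{finite}
Let $v$ be finite. Then $Z_v(W,f_\phi)\ne0$ for some $W$ and $\phi$. For rational measures,
\[
\sigma(Z_v(W,f))=Z_v(W^\sigma,\sigma\circ f),\qquad W^\sigma(g)=\sigma(W(\mathbf a(u)^{-1}g)).
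\]
\end{lemma}

\begin{proof}
Sections supported on the open orbit show that $Z_v\ne0$. By \cite{KR2}, the $f_\phi$ exhaust $\mathcal I_v(m)$, unless $m=1$ and $V_v$ is not split, when the quotient is the trivial representation of ${\rm Sp}_6$. Since $\Pi_v$ has no $\SL_2(\E_v)$-invariant linear form, $Z_v$ cannot factor through this quotient.

For the second assertion, extend $f$ to a flat section. In the Iwasawa coordinates $x\in N_0\backslash N=\F_v$ and $\mathrm{diag}(a,a^{-1})$, $a\in\E_v^\times$, the size of $f(\gamma g)$ is governed by $|{\rm N}a|/\max(|x|,\|a\|^2)$. Moreover $W$ vanishes for $\|a\|$ large. Hence $Z_v$ is a Laurent series in $q_v^{-s}$ whose coefficients are finite sums. It is a rational function of $q_v^{-s}$ \cite{PSR}, so we may apply $\sigma$ to the coefficients. We conclude using $f(\gamma\mathbf a(u)g)=f(\gamma g)$.
\end{proof}

\begin{lemma}\label{arch}
Let $v$ be real, and let $W_v$ be the Whittaker function of weight $(\kappa_1,\kappa_2,\kappa_3)$. Then $Z_v(W_v,f_{\mathcal D_v\phi^I_v})\ne0$.
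\end{lemma}

\begin{proof}
Up to a non-zero constant, $f_\Phi(\gamma g)=\int_{V_v}\omega(g)\Phi(x,x,x)\,dx$ for $g\in\SL_2(\R)^3$. Let $\Phi=\phi_1\otimes\phi_2\otimes\phi_3$, where $\phi_i$ has weight $-\kappa_i$ for $\SL_2(\R)$. Integration over $N_0\backslash N$ and Fourier inversion turn $Z_v$ into a non-zero multiple of
\begin{equation}\label{X}
\int_{Q(x)=-1}F_1F_2F_3\,dx,\qquad F_i(x)=\int_0^\infty y^{\kappa_i/2+m}e^{-2\pi y}\phi_i(y^{1/2}x)\,d^\times y,
\end{equation}
provided this multiple integral converges absolutely.

If $v$ is balanced and $\phi_i$ is the Gaussian times $P_i\in\mathcal H^{b_i}$, then $F_i$ is a positive multiple of $P_i$ on the sphere. The assertion follows from $\mathcal D_v\ne0$.

Let $v$ be unbalanced. On $Q=-1$ we have $|z|^2=1+|x^+|^2$. So $\phi_k^+$ and $\phi_k^-$ give positive multiples of $z^{-k}$ and $\bar z^{-k}$. Take $\phi_1=\phi^-_{k_1}$, $\phi_2=\phi^+_{k_2}$ and $\phi_3=\omega(h_\epsilon)\phi^+_{k_3}$. Here $h_\epsilon$ is the hyperbolic rotation in the coordinates $x_1^+$ and ${\rm Re}\,z$ that carries $z$ to a positive multiple of $z+2\epsilon x^+_1+\epsilon^2\bar z$, with $|\epsilon|<1$. The measure is $dx^+\,d\arg z$, so \eqref{X} converges absolutely because $k_1+k_2+k_3>n$. In terms of Gegenbauer polynomials,
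\[
(z+2\epsilon x_1^++\epsilon^2\bar z)^{-k_3}=z^{-k_3}\sum_{l\ge0}C_l^{k_3}(-x_1^+/|z|)\,(\epsilon|z|/z)^l.
\]
The integral over $\arg z$ keeps only the term $l=2j$. Substitute $y=x^+/|z|$, which runs over the unit ball with $dx^+=(1-|y|^2)^{-n/2-1}dy$, and integrate out $y_2,\dots,y_n$. Then \eqref{X} becomes a positive multiple of
\[
\epsilon^{2j}\int_{-1}^1(1-y_1^2)^{\lambda-1/2}\,C_{2j}^{k_3}(y_1)\,dy_1,\qquad\lambda=k_2+k_3+j-1.
\]
By Gegenbauer's connection formula, the constant term of $C^{k_3}_{2j}$ in the orthogonal basis $(C_l^\lambda)_l$ is
\[
\frac{(k_3)_j\,(k_3-\lambda)_j}{j!\,(\lambda+1)_j}=(-1)^j\frac{(k_2)_j\,(k_3)_j}{j!\,(\lambda+1)_j}\neq0.
\]

Now $Z_v$ factors through an invariant trilinear form on $\bigotimes_i\Theta^+(\kappa_i)$. Differentiating $2j$ times at $\epsilon=0$, we see that this form is non-zero on $N_{k_1}^-\otimes N_{k_2}^+\otimes N_{k_3}^+$. It thus gives a surjection $N_{k_2}^+\otimes N_{k_3}^+\to N_{k_1}^+$, which splits by unitarity. By the uniqueness of $\mathcal D_v$, the surjection maps $\mathcal D_v(\phi_{k_2}^+\otimes\phi_{k_3}^+)$ to a non-zero lowest weight vector, and this vector pairs non-trivially with $\phi_{k_1}^-$.
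\end{proof}

\subsection{Factorization of the critical value}

\begin{prop}\label{factor}
All $\Theta^{I_i}(\Pi_i)$ are non-zero, and for $\sigma\in\Gamma$
\[
[\Lf(m+\hf,\Pi,\As)]=c_0\prod_ic^{I_i}(\Pi_i),
\]
where $c_0$ depends only on $\sigma$, $\E/\F$, $V$ and $(\kappa,r)$.
\end{prop}

\begin{proof}
The space $V$ has dimension at least $8$ and Witt index at most $2$, so it lies in Weil's convergent range for ${\rm Sp}_6$. By the Siegel--Weil formula \cite{KR1}, $E(f_\Phi)$ is a constant times the integral of the theta kernel over $\OO(V)$. We may integrate over $\SO(V)$ instead, as $\det$ does not occur in $\mathcal S(V^3)$. Integrating also over similitudes and exchanging the integrals, as in \cite{HK}, we obtain
\[
\Lambda(\Theta^I(\varphi,\phi))=C\,Z(\varphi,f_{\mathcal D\phi_\infty^I\otimes\phi})=C'\,\Lf(m+\hf,\Pi,\As)\prod_{v\nmid\infty}Z_v^*(W_v,f_{\phi_v}).
\]
Here $Z_v^*$ is $Z_v$ divided by the quotient of local factors displayed above. The constants depend only on $\E/\F$, $V$ and the weight, and $C'\ne0$ by Lemma \ref{arch}. By Lemma \ref{finite} we can make the right side non-zero. This proves the first assertion.

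Apply $\sigma$. By Lemma \ref{Lambda} and Proposition \ref{rational}, the left side becomes
\[
c\prod_ic^{I_i}(\Pi_i)\cdot\Lambda(\Theta^{{}^\sigma\! I}(\varphi^\sharp,\sigma\circ\phi)).
\]
By the analogue of \eqref{Weil} for ${\rm GSp}_6$, the section $f_{\sigma\circ\phi}$ is the right translate of $\sigma\circ f_\phi$ by $\mathbf a(u)\in H(\A_{\F,f})$. As $Z$ is $H(\A_{\F,f})$-invariant, the last factor is $C$ times the integral $Z$ for ${}^\sigma\varphi$ and the finite section $\sigma\circ f_\phi$. Its factors $Z_v^*$ are the $\sigma$-conjugates of the previous ones, up to the constant in \eqref{Wh}. This follows from Lemma \ref{finite} and the equivariance of local $L$-factors \cite[proof of Lemma 5.2]{Ch}. Cancelling them gives the formula.
\end{proof}

\section{Algebraicity and non-vanishing for dihedral forms}\label{S4}

Let $\K$ be a CM quadratic extension of a totally real field $\M$, with a fixed CM type. Let $c$ be the conjugation, $\eta$ the quadratic character, and $\mathbb T_\M$ the norm one torus, with adelic quotient $[\mathbb T_\M]$. A Hecke character $\xi$ of $\K$ has \emph{type} $t\in\Z^{\Sigma_\M}$ if $\xi_w(z)=(z/|z|)^{t_w}|z|^r$ for some $r\in\Z$. Its automorphic induction $\tau(\xi)$ has weight $|t|+1$ and central character $\eta\,\xi|_\M$, and is cuspidal if $\xi\ne\xi^c$.

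Characters of a closed subgroup of the idele class group $C_\K$ extend to $C_\K$. This gives two facts.
\begin{itemize}
\item[(E1)] A Hecke character of $\M$ extends to $\K$ with any prescribed compatible components at finitely many non-split places.
\item[(E2)] A character of $[\mathbb T_\M]$ extends to a Hecke character of $\K$ that is trivial on the identity component $C_\M^0$. Indeed, $C_\M^0$ is uniquely divisible, so it meets $[\mathbb T_\M]$ trivially.
\end{itemize}

\subsection{Split triples with two dihedral members}\label{aux}
We use the following case of the theorem of Shimura and Harris \cite[Theorem 4.7]{Ch}. Let $\rho,\rho'$ be motivic cuspidal over $\M$, of weights $(\ell,r)$ and $(\ell',1-r)$. Let $j\geq0$ satisfy $|\ell_w-\ell_w'|\ge2j+1$ for all $w$, and put $T=\{w:\ell_w>\ell'_w\}$. Then
\begin{equation}\label{RS}
\Lf(j,\rho\times\rho')\sim\tpi^{[\M:\Q](2j+1)}(\sqrt{-1})^{\sum_w\max(\ell_w,\ell_w')}\,G(\omega_\rho\omega_{\rho'})\,\Omega^T(\rho)\,\Omega^{\Sigma_\M\smallsetminus T}(\rho'),
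\end{equation}
where $G$ denotes the Gauss sum.

Fix $m\ge0$ and a partition $\Sigma_\M=I\sqcup J\sqcup B_1\sqcup B_2$ with $I\cup J\ne\emptyset$. Put $B=B_1\cup B_2$ and $\Omega=\Omega^{I\cup B_1}\Omega^{I\cup B_2}$. Let $\tau$ be motivic cuspidal of weight $(t+1,r)$, with $t_w\ge2m+1$ on $I\cup B$. Let $e\in\{0,1\}$ be the parity of $t_w+1$, let $N_1$ be a large even integer, and put
\[
(t'_w,t''_w)=\begin{cases}(0,\ t_w-2m-1)&w\in I,\\(N_1,\ e+2)&w\in J,\\(N_1,\ -N_1-e)&w\in B_1,\\(N_1,\ N_1+e)&w\in B_2.\end{cases}
\]
An \emph{auxiliary pair} for $\tau$ consists of Hecke characters $\xi_1,\xi_2$ of types $t'+t''$ and $t'-t''$, both extending $\omega_\tau^{-1}$, such that $\xi_1,\xi_1^c,\xi_2,\xi_2^c$ are distinct. Such pairs exist by (E1).

The quotient $\xi_1/\xi_2$ factors through $x\mapsto x/x^c$. By (E2) we can therefore write $\xi_1=\xi'\xi''$ and $\xi_2=\xi'\xi''^c$, with $\xi',\xi''$ of types $t',t''$. After twisting them by opposite powers of the norm, $\tau'=\tau(\xi')$ and $\tau''=\tau(\xi'')$ are motivic, and they are cuspidal. The triple $(\tau,\tau',\tau'')$ satisfies \eqref{SD}, and $m+\hf$ is critical for it. Its first member is dominant on $I$, its second is dominant on $J$, and it is balanced on $B$.

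\begin{lemma}\label{compare}
Let $\tau_0=\tau(\xi_0)$ be motivic cuspidal, with the same $r$ as $\tau$, where $\xi_0$ has type $t$ if $m\ge1$ and $3t$ if $m=0$. Let $\tau'''$ be motivic cuspidal with $\omega_{\tau_0}\omega_{\tau'}\omega_{\tau'''}=1$. Assume that its weight is $|t''|+3$ if $m=0$ and $B=\emptyset$, and $|t''|+1$ otherwise. If the two $L$-values below are non-zero, then
\[
\frac{\Lf(m+\hf,\tau\times\tau'\times\tau'')}{\Lf(m+\hf,\tau_0\times\tau'\times\tau''')}\sim\frac{\Omega(\tau)}{\Omega(\tau_0)}\cdot\frac{\Omega^B(\tau'')}{\Omega^B(\tau''')}.
\]
\end{lemma}

\begin{proof}
Put $\xi_3=\xi'\xi_0$, $\xi_4=\xi'\xi_0^c$ and $\rho_i=\tau(\xi_i)\otimes|\ |^{1/2}$ for $1\le i\le4$. The $\rho_i$ are motivic and cuspidal, and
\begin{align*}
L(s+\hf,\rho\times\tau'\times\tau'')&=L(s,\rho\times\rho_1)L(s,\rho\times\rho_2)&&(\rho=\tau,\tau_0),\\
L(s+\hf,\tau_0\times\tau'\times\rho)&=L(s,\rho_3\times\rho)L(s,\rho_4\times\rho)&&(\rho=\tau'',\tau''').
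\end{align*}
By \eqref{RS}, the critical values in these two lines are, up to elementary factors,
\[
\Omega(\rho)\,Y\quad\text{and}\quad Y'\,\Omega^B(\rho),\qquad Y=\Omega^{J\cup B_2}(\rho_1)\Omega^{J\cup B_1}(\rho_2),\quad Y'=\Omega^{\Sigma_\M}(\rho_3)\Omega^{I\cup J}(\rho_4).
\]
The powers of $\sqrt{-1}$ matter only if $B=\emptyset$, and then they multiply to $\pm1$. So in both lines the elementary factor at $s=j$ is $\tpi^{[\M:\Q](4j+2)}G(\chi\eta|\ |)^2$, where $\chi$ is the product of the three central characters.

The triple $(\tau_0,\tau',\tau'')$ occurs in both lines. For it, $j=\max(m,1)$ is in the range of \eqref{RS}, and the value is non-zero by absolute convergence. Hence $Y'\sim\Omega(\tau_0)Y$. Now take $j=m$, with $\rho=\tau$ in the first line and $\rho=\tau'''$ in the second.
\end{proof}

\subsection{Non-vanishing}
The next lemma is a form of the Burger--Sarnak principle; compare \cite{HL,Pr2}.

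\begin{lemma}\label{restrict}
Let $(H,G)$ be either $(\K^\times,A^\times)$, with $A\supset\K$ a quaternion algebra over $\M$, or $(D^\times,D^\times\times D^\times)$, with $D$ a quaternion division algebra over $\M$. Let $\rho$ be a unitary cuspidal representation of $G(\A_\M)$, and let $S\supseteq\Sigma_\M$ be a finite set of places. Let $\varrho$ be an irreducible representation of $H(\M_S)$, integrable modulo $\M_S^\times$, which occurs discretely in $\rho_S$. Then some automorphic representation of $H(\A_\M)$ with $S$-component $\varrho$ is not orthogonal to the restrictions of the forms in $\rho$.
\end{lemma}

\begin{proof}
Convolution with the conjugate of a suitable integrable matrix coefficient of $\varrho$ is an operator $P$ which is non-zero on $\rho$ and kills every irreducible unitary representation of $H(\M_S)$ other than $\varrho$ with the same character of $\M_S^\times$. Choose $\varphi\in\rho$ with $P\varphi\ne0$. As $\varphi$ is bounded, $P\varphi$ is continuous. By weak approximation we may assume $P\varphi(1)\ne0$, after translating $\varphi$ away from $S$. So $P(\varphi|_H)\ne0$. Now decompose $\varphi|_H$ on the adelic quotient of $H$, which is compact modulo $\A_\M^\times$.
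\end{proof}

We return to $\E/\F$. Let $\K/\F$ be a CM quadratic extension and $\K_\E=\K\otimes_\F\E$, with the CM type induced from that of $\K$. Let $\xi$ be a Hecke character of $\K_\E$ of type $t\ge0$ such that $\Pi_0=\tau(\xi)$ is motivic and satisfies \eqref{SD}. Splitting the eight weights of the Asai cube into two and six gives, locally and globally,
\begin{equation}\label{AsCM}
\As(\Pi_0)={\rm Ind}_\K^\F\lambda\oplus{\rm Ind}_{\K_\E}^\F\mu,\qquad\lambda=\xi|_\K,\quad\mu=(\lambda\circ{\rm N}_{\K_\E/\K})\,\xi^c/\xi.
\end{equation}
Both characters are \emph{conjugate symplectic}, that is, they restrict to $\eta$ on the maximal real subalgebra, and $\mu|_\K=\lambda$. At a real place, $\lambda$ has type $t_1+t_2+t_3$ and $\mu$ has types $t_1+t_2+t_3-2t_i$.

If $\Pi$ satisfies \eqref{SD} and $L(\hf,\Pi,\As)\ne0$, let $D(\Pi)$ be the quaternion algebra $D$ over $\F$ such that every $\Pi_v^D$ has a non-zero $D_v^\times$-invariant linear form. Its invariant at $v$ is $\varepsilon(\hf,\Pi_v,\As)$ times a sign depending only on $\E_v$, which is $1$ for split $\E_v$. It is ramified at a real place exactly when that place is balanced. See \cite{Pr} and \cite[\S\,5.3]{Ch}.

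\begin{lemma}\label{exist}
Let $(t+1,r)$ be a motivic weight for $\E$ with $\sum_wr_w=0$. Let $D\supset\K$ be a quaternion algebra over $\F$ whose ramified real places are the balanced ones. Then there is $\xi$ of type $t$ such that $\Pi_0=\tau(\xi)$ has weight $(t+1,r)$, satisfies \eqref{SD}, is supercuspidal at some place of each $\F_i$, and
\[
L(\hf,\Pi_0,\As)\ne0,\qquad D(\Pi_0)=D.
\]
\end{lemma}

\begin{proof}
Fix $\delta\in\K^\times$ with $\delta^c=-\delta$. For conjugate symplectic $\mu$, put
\[
e_w(\mu)=\varepsilon(\hf,\mu_w,\psi_w\circ{\rm tr})\,\mu_w(\delta)\in\{\pm1\}.
\]
We recall the theorem of Rogawski and Yang \cite{Ro,Ya}; see also \cite{BFG}. Fix a conjugate symplectic splitting character $\chi$. To $a\in\E^\times$ is attached a skew-hermitian $\K_\E$-line, and hence a Weil representation $\omega_a$ of $\mathbb T_\E(\A_\E)$, with the following property. If a character $\beta$ of $[\mathbb T_\E]$ occurs in its theta functions, then $\mu(x)=\chi(x)\beta(x^c/x)$ satisfies
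\begin{equation}\label{RY}
L(\hf,\mu)\ne0,\qquad e_w(\mu)=\eta_w(a)\quad\text{for all }w.
\end{equation}
At a real place, every local character satisfying the sign condition occurs in $\omega_a$.

First apply this over $\F$. A theta function with any given non-zero archimedean datum is non-zero for a suitable finite datum. So there is a conjugate symplectic $\lambda$ of type $t_1+t_2+t_3$ with $L(\hf,\lambda)\ne0$.

Next let $a\in\E^\times$ have the real signs required by the desired type of $\mu$. We claim that some $\mu$ of this type satisfies \eqref{RY} and $\mu|_\K=\lambda$. The last condition prescribes the restriction $\beta_0$ of $\beta$ to $[\mathbb T_\F]$. Regard the line as a three-dimensional space over $\K$. Then $\mathbb T_\E\subset{\rm U}(3)$, and $\mathbb T_\F$ is the other member of the dual pair. Choose $\phi_\infty$ to be an eigenvector for the desired $\beta_\infty$. By the Rallis inner product formula in the convergent range \cite{Li}, the squared norm of the theta lift of $\beta_0$ to ${\rm U}(3)$ is a positive multiple of the absolutely convergent product
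\[
\prod_v\int_{\mathbb T_\F(\F_v)}\langle\omega_a(z)\phi_v,\phi_v\rangle\,\overline{\beta_0(z)}\,dz.
\]
The real factors are non-zero by our choice. The finite ones are non-zero for suitable $\phi_v$, because the local pairs are in the stable range. By real approximation, we may assume that the lift is non-zero at $1$. Expanding the theta function on $[\mathbb T_\E]$ now proves the claim.

We recover $\xi$ from $(\lambda,\mu)$ as follows. Write $\mu/(\lambda\circ{\rm N})=\beta'(x^c/x)$ with $\beta'$ a character of $[\mathbb T_\E]$. The characters $\beta'$ and $\lambda$ agree on $[\mathbb T_\E]\cap C_\K=[\mathbb T_\F]$, so they have a common extension $\xi$. It is trivial on $C_\E^0\cap C_\F=C_\F^0$. As $C_\E^0$ is uniquely divisible, there is a character $\alpha$ of $C_\E/C_\F$ with $\alpha^2=\xi^{-1}$ on $C_\E^0$. Multiply $\xi$ by $\alpha\circ{\rm N}_{\K_\E/\E}$, and then by the powers of the norm prescribed by $r$. This changes neither $\lambda$ nor $\mu$, and gives $\xi$ of type $t$. By \eqref{AsCM}, the central value is non-zero.

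By inductivity of $\varepsilon$-factors and \eqref{RY}, the local sign that defines $D(\Pi_0)$ at $v$ is $c_v\,\eta_v({\rm N}_{\E/\F}a)$, where $c_v$ is independent of $a$ and $\mu$. It is $1$ if $v$ splits in $\K$. Choose distinct finite places $v_i$, inert in $\K$ and totally split in $\E$, and places $w_i\mid v_i$ of $\F_i$. We impose on $a$ the further conditions
\[
\eta_{w_i}(a)\ne e_{w_i}(\lambda\circ{\rm N}),\qquad c_{v_i}\eta_{v_i}({\rm N}_{\E/\F}a)={\rm inv}_{v_i}D.
\]
The first gives $\xi_{w_i}\ne\xi_{w_i}^c$, so $\Pi_0$ is supercuspidal at $w_i$. The algebras $D(\Pi_0)$ and $D$ are both split by $\K$ and agree at infinity. Hence their invariants differ by $\eta_v(b)$ for a totally positive $b\in\F^\times$, and $\eta_{v_i}(b)=1$. The element $ab$ satisfies all the conditions imposed on $a$. As $\eta_v({\rm N}_{\E/\F}b)=\eta_v(b)$, repeating the construction with $ab$ gives $D(\Pi_0)=D$.
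\end{proof}

\subsection{Critical values for dihedral forms}

\begin{prop}\label{CM}
Let $\Pi_0=\tau(\xi)$ be cuspidal and as in \eqref{AsCM}, and let $m+\hf$ be critical with $m\ge0$.
\begin{itemize}
\item[(1)] If $L(\hf,\Pi_0,\As)\ne0$, then $\Lf(m+\hf,\Pi_0,\As)\sim\tpi^{4dm}\Lf(\hf,\Pi_0,\As)$.
\item[(2)] Suppose that all weights are at least $2$, that $\frac32$ is critical, and that $\Pi_0$ is supercuspidal at some place of each $\F_i$. Then the conclusion of Theorem \ref{mixed} holds for $\Pi_0$ and every partition of $B$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\rho$ be $\tau(\lambda)$ or a factor of $\tau(\mu)$, over a field of degree $d'$. We have $\rho\otimes\eta=\rho$, and $\eta$ is totally odd. So Shimura's theorem \cite{Sh1} (see \cite[Theorem 5.6]{Ch}), applied to the twist by $\eta^m$, gives
\[
\Lf(m+\hf,\rho)\sim\tpi^{d'm}G(\eta^m)\Lf(\hf,\rho).
\]
The degrees $d'$ add up to $4d$. The product of the Gauss sums is rational, since $\sigma$ multiplies it by $\eta_{\K/\F}(u)^{4m}=1$.

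(2) We work modulo $\Qb^\times$. Let $p_\M(\alpha,\beta)$, for $\alpha,\beta\in\Z^{\Sigma_\M}$, be Shimura's period symbol for $\K\otimes\M$ and our CM type, multiplied by $\pi^{\sum\alpha_w\beta_w/2}$. By \cite[\S\,32]{Sh3}, it is bimultiplicative, and restriction and inflation between $\E$ and $\F$ are adjoint in either variable. Moreover, the critical values of a unitary character of nowhere vanishing type $\alpha$ lie in $\pi^{s[\M:\Q]}p_\M(\alpha,{\rm sgn}\,\alpha)\Qb$.

Let $\epsilon$ be $-1$ on $I$ and $1$ elsewhere. By \eqref{AsCM}, $\Lf(m+\hf,\Pi_0,\As)$ is an algebraic multiple of $\pi^{d(4m+2)}$ times
\[
p_\F({\rm Res}\,t,1)\,p_\E({\rm Inf\,Res}\,t-2t,\epsilon)\equiv p_\E(t,\,1+{\rm Inf\,Res}\,\epsilon-2\epsilon)\equiv p_\E(t,\,4\cdot1_I+2\cdot1_B).
\]
For $T\subseteq I\cup B$, the invariant $Q(\Pi_0,T)$ is defined because of the supercuspidal places, and $\kappa_w\geq4$ on $T$. In our normalization, Shimura's formula for dihedral forms \cite[Theorem 5.8]{Sh2} reads $\pi^{\sum_T\kappa_w}Q(\Pi_0,T)\equiv p_\E(t,2\cdot1_T)$. By \eqref{HQ}, $\Omega^T(\Pi_0)\equiv p_\E(t,2\cdot1_T)$, and (2) follows.
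\end{proof}

\section{Proof of main results}\label{S5}

Put $\Omega(\Pi)=\Omega^{I\cup B_1}(\Pi)\Omega^{I\cup B_2}(\Pi)$. Theorems \ref{main} and \ref{mixed} both assert
\begin{equation}\label{goal}
\Lf(m+\hf,\Pi,\As)\sim D_\E^{1/2}\tpi^{d(4m+2)}\,\Omega(\Pi).
\end{equation}
When we work over a factor $\M=\F_i$, the letters $I,J,B,B_1,B_2$ denote the intersections with $\Sigma_\M$, and $\K$ stands for $\K\otimes\M$. Every real place of $\F$ extends to $\M$. So $I\cup J$ remains non-empty, and $\Gamma$ is unchanged.

\subsection{Non-central critical points}
Let $m\ge1$, and fix a CM quadratic extension $\K/\F$. We choose a dihedral $\Pi_0=\tau(\xi)$, with $\xi$ of type $t$, of the same weight $(\kappa,r)$ as $\Pi$ and for which \eqref{goal} is known.
\begin{itemize}
\item If $B=\emptyset$, take $\Pi_0$ from Lemma \ref{exist} with $D$ the matrix algebra. Then \eqref{goal} holds at the centre by \cite[Theorem 1.4]{Ch}, and hence at $m$ by Proposition \ref{CM}(1).
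\item If $B\ne\emptyset$, use (E1) to find $\Pi_0$ with $\omega_{\Pi_0}=\omega_\Pi$, supercuspidal at some place of each $\F_i$. Then \eqref{goal} holds by Proposition \ref{CM}(2).
\end{itemize}

Fix $\sigma\in\Gamma$, a space $V$ as in \S\,\ref{S3}, and an index $i$. Put $\M=\F_i$, $\tau=\Pi_i$ and $\tau_0=\Pi_{0,i}$. Choose $\tau',\tau''$ as in \S\,\ref{aux}. If $B\ne\emptyset$, let $\tau'''=\tau''$. If $B=\emptyset$, use (E1) to find a cuspidal $\tau'''$ with the weight of $\tau''$ and central character $(\omega_{\tau_0}\omega_{\tau'})^{-1}$.

Apply Proposition \ref{factor} to the split algebra $\M^3/\M$, the space $V\otimes\M$, and the triples $(\tau,\tau',\tau'')$ and $(\tau_0,\tau',\tau''')$. These have the same weight, so $c_0$ and $c^J(\tau')$ cancel:
\[
\left[\frac{\Lf(m+\hf,\tau\times\tau'\times\tau'')}{\Lf(m+\hf,\tau_0\times\tau'\times\tau''')}\right]=\frac{c^I(\tau)}{c^I(\tau_0)}\cdot\frac{c^\emptyset(\tau'')}{c^\emptyset(\tau''')}.
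\]
The last quotient is $1$, trivially if $B\neq\emptyset$ and by Lemma \ref{hol} if $B=\emptyset$. Also $\Omega^B(\tau'')=\Omega^B(\tau''')$, since $\Omega^\emptyset=1$. So Lemma \ref{compare} gives
\[
c^I(\tau)/c^I(\tau_0)=[\Omega(\tau)/\Omega(\tau_0)].
\]
Multiply over $i$, and apply Proposition \ref{factor} to $\Pi$ and $\Pi_0$. We obtain
\begin{equation}\label{ratio}
\frac{\Lf(m+\hf,\Pi,\As)}{\Lf(m+\hf,\Pi_0,\As)}\sim\frac{\Omega(\Pi)}{\Omega(\Pi_0)}.
\end{equation}
This proves \eqref{goal} for $m\ge1$.

For the points to the left of the centre we use the functional equation \cite[\S\,5.3]{Ch}. By \eqref{SD} it relates the $L$-function to itself. Its $\varepsilon$-factor is $\pm A^{1/2-s}$ with $A\in\Z_{>0}$, and is the same for all conjugates of $\Pi$. The archimedean factor is a product of $4d$ functions $\Gamma_\C$, again the same for all conjugates, which are evaluated at positive integers. Hence
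\[
\Lf(\hf-m,\Pi,\As)\sim\tpi^{-8dm}\Lf(\hf+m,\Pi,\As),
\]
and \eqref{goal} holds for all $m\neq0$.

\subsection{The central point}
If $L(\hf,\Pi,\As)=0$, there is nothing to prove when $B\ne\emptyset$. When $B=\emptyset$, all conjugate values vanish too, by \cite[Theorem 1.4]{Ch}. So assume that the value is non-zero, and put $D=D(\Pi)$.

For $\tau$ over $\M$ with a transfer $\tau^D$ to $D_\M=D\otimes\M$, define $\Omega^T(\tau^D)$ by comparing coherent cohomology in degrees $0$ and $|T|$ on the Shimura variety of $D_\M^\times$. At the definite places the bundles have coefficients in $\tau_w^D$. Put
\[
P^T(\tau)=\Omega^T(\tau^D)\,\Omega^T((\tau^D)^\vee)\cdot\begin{cases}1&\text{if }B=\emptyset,\\ \Omega^{\Sigma_\M}(\tau)/\|\tau^D\|&\text{if }B\ne\emptyset,\end{cases}
\]
where $\|\tau^D\|$ is a non-zero Petersson pairing of $\Qb$-rational holomorphic forms in $\tau^D$ and $(\tau^D)^\vee$. Then
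\begin{equation}\label{central}
\Lf(\hf,\Pi,\As)\sim C\prod_iP^{I_i}(\Pi_i),
\end{equation}
where $C$ depends only on $\E/\F$ and $D$. Weight one is allowed here.

For $B=\emptyset$, this is \cite[Theorem 1.4]{Ch}. For $B\ne\emptyset$, the Shimura varieties are compact and the same argument applies, as follows. Use the differential operator of \cite[Proposition 3.2]{Ch} at the unbalanced places and a $\Qb$-rational invariant trilinear form at the balanced ones, and then take the trace. This shows that the trilinear period of a $\Qb$-rational holomorphic form, made antiholomorphic at $I$, lies in $\Omega^I(\Pi^D)\Qb$, up to a constant depending only on $D$. The same holds for the contragredient. Insert these periods into Ichino's formula \cite{Ic}, in the form \cite[Theorem 5.1]{Ch}.
\begin{itemize}
\item The finite local integrals are algebraic and can be made non-zero \cite[Lemmas 5.3, 5.5]{Ch}.
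\item After the archimedean $L$-factors are cancelled, there remains at each real place the integral of a matrix coefficient. It lies in $\pi\Qb^\times$ at an unbalanced place, by \cite[Lemma 5.4]{Ch}. At a balanced place it is a non-zero algebraic multiple of the volume, by Schur orthogonality.
\item We have $\Lf(1,\Pi,\Ad)\sim\pi^{6d}\Omega^{\Sigma_\E}(\Pi)$, by \cite[Corollary 2.10]{Ch}.
\end{itemize}
This gives \eqref{central}.

Choose a CM field $\K\subset D$. Let $\Pi_0$ be given by Lemma \ref{exist} for $D$ and the weight $(3t+1,r)$. It has the same sets $I,J,B$ as $\Pi$, and $\frac32$ is critical for it. Relation \eqref{goal} holds for $\Pi_0$ at the centre. If $B=\emptyset$, this follows from the case $m=1$ and Proposition \ref{CM}(1). If $B\ne\emptyset$, it is Proposition \ref{CM}(2). So it is enough to prove \eqref{ratio} for $m=0$. By \eqref{central}, this reduces to
\begin{equation}\label{last}
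P^I(\tau)/P^I(\tau_0)\sim\Omega(\tau)/\Omega(\tau_0)\qquad(\M=\F_i,\ \tau=\Pi_i,\ \tau_0=\Pi_{0,i}).
\end{equation}
If $D_\M$ is split, then $B=\emptyset$ and \eqref{last} follows from \eqref{dual}. Suppose that $D_\M$ is a division algebra. We construct two split triples with non-zero central value and quaternion algebra $D_\M$. In applying Lemma \ref{restrict} we twist by powers of the norm to make the representations unitary.

\emph{The first triple.} Let $A_1$ be the quaternion algebra over $\M$ ramified at $I\cup B_1$ and, if this set has odd cardinality, at one finite place where $D_\M$ ramifies. By the parity hypothesis the odd case occurs only for $B=\emptyset$, and then such a finite place exists. Let $A_2$ be the quaternion algebra in the Brauer class of $A_1\otimes D_\M$. Its ramified real places form the set $I\cup B_2$. Both algebras contain $\K$, and $\tau$ transfers to both.

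The character of type $t'+t''$ occurs in the real components of $(\tau^{A_1})^\vee$. Indeed, it has the correct parity, and $|t_w'+t_w''|<t_w$ exactly on $I\cup B_1$. The same holds for $t'-t''$ and $A_2$. Choose also a finite place, inert in $\K$, where $\tau$ is unramified. Every local character extending $\omega_\tau^{-1}$ occurs there, and we prescribe two which, together with their conjugates, are distinct. Lemma \ref{restrict} gives an auxiliary pair $\xi_1,\xi_2$ such that $\tau^{A_j}$ has a non-zero toric period against $\xi_j$.

By Waldspurger's formula \cite{Wa}, $L(\hf,\tau\times\tau(\xi_j))\ne0$ for $j=1,2$. Thus $L(\hf,\tau\times\tau'\times\tau'')\ne0$. By the theorem of Tunnell and Saito \cite{Tu,Sa}, the local root number of $\tau\times\tau(\xi_j)$ at $w$ is ${\rm inv}_wA_j$ times a sign independent of $j$. The local root number of the triple is therefore ${\rm inv}_wA_1\cdot{\rm inv}_wA_2={\rm inv}_wD_\M$. So its quaternion algebra is $D_\M$. In particular, $\tau'$ and $\tau''$ transfer to $D_\M$.

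\emph{The second triple.} The weight required of $\tau'''$ in Lemma \ref{compare} is at least $3$ on $I\cup J$. For $B\ne\emptyset$ this uses $t_w\ge3$ on $I$, which holds since all weights of $\Pi$ are at least $2$. The corresponding representation of $D_\M^\times(\M_\infty)$ is thus integrable. Its dual occurs discretely in $\tau^D_{0,\infty}\otimes(\tau')^D_\infty$, by \cite[Lemma 5.4]{Ch} at the split places and by the Clebsch--Gordan rule at the definite ones. Lemma \ref{restrict} and the Jacquet--Langlands correspondence give a motivic cuspidal $\tau'''$ of this weight such that $(\tau_0,\tau',\tau''')$ has a non-zero trilinear period on $D_\M$. By Ichino's formula its central value is non-zero, and its quaternion algebra is $D_\M$.

Apply \eqref{central} to the two triples. The constant and $P^J(\tau')$ cancel in the quotient, and Lemma \ref{compare} yields
\[
\frac{P^I(\tau)}{P^I(\tau_0)}\cdot\frac{P^\emptyset(\tau'')}{P^\emptyset(\tau''')}\sim\frac{\Omega(\tau)}{\Omega(\tau_0)}\cdot\frac{\Omega^B(\tau'')}{\Omega^B(\tau''')}.
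\]
If $B=\emptyset$, the second quotient on each side is $1$. If $B\ne\emptyset$, then $\tau''$ and $\tau'''$ have the same weight, which is at least $2$ everywhere. Hence
\[
\|(\tau'')^D\|/\|(\tau''')^D\|\sim Q(\tau'',I\cup J)/Q(\tau''',I\cup J),
\]
and \eqref{HQ} shows that the two second quotients agree modulo $\Qb^\times$. This proves \eqref{last}, and with it Theorems \ref{main} and \ref{mixed}. \qed

\subsection{Proof of Theorem \ref{thmQ}}
The balanced case is \cite{GH,Ch2}. In the unbalanced case, apply Theorem \ref{main} with $\F=\Q$ and $I=\{\infty_1\}$. The invariant $Q(\Pi,\{\infty_1\})$ is defined by the quaternion algebra ramified exactly at $\infty_2$ and $\infty_3$. By \eqref{HQ}, $\Omega^I(\Pi)^2\equiv\pi^{2\kappa_1}Q(\Pi,\{\infty_1\})^2$ modulo $\Qb^\times$. \qed

\end{document}
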